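\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{O}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\Schur}{\mathrm{Schur}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[Recognizing quasisimple classical groups]
{A short proof that quasisimple classical groups are determined by
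their complex group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a finite quasisimple group whose simple quotient $S$ is
classical and is neither $\PSL_3(4)$ nor $\PSU_4(3)$. Nguyen's
theorem states that a finite group with the same complex group
algebra as $H$ is isomorphic to $H$. We give a short proof that
treats the classical families together. It rests on the fact that
$|S|$ is the least common multiple of the character degrees of $H$.
We also give an elementary argument separating the orthogonal groups
$\Omega^+_{4k}(q)$, for $k\geq3$ and $q$ odd, from the half-spin
groups of the same order.
\end{abstract}

\maketitle

\section{Introduction}

Brauer \cite{Brauer} asked when two finite groups can have isomorphic
complex group algebras. This happens often among solvable groups,
although some properties, such as nilpotency, can be read off from
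the algebra (cf.~\cite{Isaacs86}).

Groups that are close to simple are much more rigid. Tong-Viet
\cite{TV1,TV2,TV3} showed that the nonabelian simple groups are
determined by their complex group algebras. Nguyen \cite{Nguyen}
extended this to the quasisimple classical groups, with two
exclusions, and the other quasisimple groups were treated in
\cite{NTV,BNOT}. The result for all quasisimple groups,
\cite[Theorem~B]{BNOT}, builds on Nguyen's theorem, of which we give
a new proof here.

\begin{theorem}[\cite{Nguyen}, Theorem~1.1]\label{main}
Let $S$ be a finite simple classical group other than $\PSL_3(4)$ and
$\PSU_4(3)$, and let $H$ be a quasisimple group with $H/Z(H)\cong S$.
Then every finite group $G$ with $\CC G\cong\CC H$ is isomorphic
to~$H$.
\end{theorem}

By Wedderburn's theorem, the hypothesis says that $G$ and $H$ have
the same irreducible character degrees, with the same multiplicities.
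In particular $|G|=|H|$ and $G$ is perfect. Most of the work lies in
the following statement.

\begin{proposition}\label{quotient}
Under the hypotheses of Theorem~\ref{main}, $G/Z(G)\cong S$.
\end{proposition}

The proofs in \cite{TV3,Nguyen} begin with a simple quotient of $G$,
whose order might a priori be much smaller than $|S|$. They compare
it with $S$ family by family, using the classification of prime power
degrees, Zsigmondy primes and lists of characters of small degree. We
begin instead with the Fitting subgroup. The least common multiple of
the degrees of $G$ is $|S|$, and this makes each nilpotent normal
subgroup of prime power order too small for $G$ to act on it
nontrivially. It follows quickly that $G$ is quasisimple with
quotient of Lie type (Section~\ref{sec-normal}). The same least
common multiple then gives $|G/Z(G)|=|S|$, and the Artin--Tits
theorem on the orders of simple groups leaves just two coincidences
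to examine. We still depend on the classification of finite simple
groups, and we consult \cite{Atlas} for a few small groups and for
the sporadic groups.

Several ingredients are borrowed. Bounding normal subgroups through
Clifford theory is a standard device. The idea of producing a
forbidden multiple of the Steinberg degree is taken from
\cite{TV3,Nguyen}, and the final discussion of Schur multipliers
follows \cite[\S7]{Nguyen}. Hung and Moret\'o \cite{HM} used the
Artin--Tits theorem to give a uniform solution of the analogous
problem for codegrees of simple groups, and we handle the two
coincidences of orders essentially as they do.

One case needs an additional argument. In the 2011 arXiv version of
\cite{Nguyen}, to which our numbering refers, the proof of Lemma~7.6
identifies the three double covers of $P\Omega^+_{2n}(q)$, for $n$
even and $q$ odd, by means of an automorphism of order $3$. This works
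for $n=4$. For $n\geq6$ these covers form two isomorphism classes, and
we separate their group algebras in Section~\ref{sec-orth}. The proof
is completed in Section~\ref{sec-main}. All groups are finite, and
our notation is as follows.

\medskip

\begin{tabular}{ll}
Notation & Meaning\\\hline
$\Irr(X)$, $\cd(X)$ & the irreducible characters of $X$, and their degrees\\
$d_1(X)$ & the least member of $\cd(X)$ greater than $1$\\
$O_r(X)$ & the largest normal $r$-subgroup of $X$\\
$\Schur(S)$, $\Mult(S)$ & the universal cover of $S$, and its center\\
$a_r$ & the largest power of the prime $r$ dividing $a$\\\hline
\end{tabular}

\section{Character degrees of quasisimple classical groups}

From now on $S$ and $H$ are as in Theorem~\ref{main}, with $S$
defined over $\FF_q$ in characteristic $p$, and
\[
m:=|Z(H)|,\qquad d:=d_1(H).
\]
We regard $\PSL_2(4)$, $\PSL_3(2)$, $\Sp_4(2)'$ and $\PSU_4(2)$ as
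$\PSL_2(5)$, $\PSL_2(7)$, $\PSL_2(9)$ and $\PSp_4(3)$, respectively.
Orthogonal groups have dimension at least $7$, and $q$ is odd when
the dimension is odd. We count the Tits group among the simple groups
of Lie type.

\begin{table}[h]
\caption{The six non-generic groups (cf.~\cite{Atlas}).}\label{six}
\begin{tabular}{llcc}
$S$ & $|S|$ & $|\Mult(S)|$ & $d_1(\Schur(S))$\\\hline
$\PSL_2(9)$ & $2^3\cdot3^2\cdot5$ & $6$ & $3$\\
$\PSL_4(2)$ & $2^6\cdot3^2\cdot5\cdot7$ & $2$ & $7$\\
$\Sp_6(2)$ & $2^9\cdot3^4\cdot5\cdot7$ & $2$ & $7$\\
$\Omega_8^+(2)$ & $2^{12}\cdot3^5\cdot5^2\cdot7$ & $4$ & $8$\\
$\PSU_6(2)$ & $2^{15}\cdot3^6\cdot5\cdot7\cdot11$ & $12$ & $21$\\
$\Omega_7(3)$ & $2^9\cdot3^9\cdot5\cdot7\cdot13$ & $6$ & $27$\\\hline
\end{tabular}
\end{table}

Call $S$ \emph{generic} if it is not in Table~\ref{six}. In that
case $\Schur(S)$ is the corresponding simply connected group
\[
\SL_{\ell+1}(q),\quad \SU_{\ell+1}(q),\quad \Sp_{2\ell}(q),\quad
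\Spin_{2\ell+1}(q)\quad\text{or}\quad\Spin^\pm_{2\ell}(q),
\]
and its center has order prime to $p$ (cf.~\cite[\S6.1]{GLS}). Here
$|S|_p=q^N$ with $\ell\leq N\leq\ell^2$, and the order formulas give
$|\Schur(S)|<q^{2N+\ell}$. So for generic $S$ we have
\begin{equation}\label{order}
|H|<|S|_p^{\,3}\qquad\text{and}\qquad |H|<q^{\ell(2\ell+1)}.
\end{equation}

We first record four known lemmas.

\begin{lemma}\label{perfect}
Let $X$ be a nontrivial perfect group.
\begin{enumerate}
\item[(i)] Every action of $X$ on at most $d_1(X)$ points is trivial.
\item[(ii)] If $\chi\in\Irr(X)$ has degree prime to $|Z(X)|$, then
$Z(X)\leq\ker\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The permutation character contains $1_X$, so all its constituents
have degree less than $d_1(X)$. They are therefore linear, and hence
trivial.

(ii) A central element acts as a scalar $\zeta$ with
$\zeta^{|Z(X)|}=1$. Since $X$ is perfect, the determinant
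$\zeta^{\chi(1)}$ is also $1$. Thus $\zeta=1$.
\end{proof}

\begin{lemma}\label{lcm}
Let $X$ be quasisimple with $T:=X/Z(X)$ of Lie type. Then the least
common multiple of $\cd(X)$ is $|T|$.
\end{lemma}

\begin{proof}
Every degree of $X$ divides $|X:Z(X)|$. Conversely, by Michler
\cite{Michler} and Willems \cite{Willems}, for each prime $r$ the
group $T$ has an irreducible character of degree divisible by
$|T|_r$. (The Tits group has order $2^{11}\cdot3^3\cdot5^2\cdot13$
and has the degrees $2048$, $27$ and $325$.)
\end{proof}

\begin{lemma}[Landazuri--Seitz \cite{LS}]\label{LS}
If $S$ is generic, then $d\geq(q^\ell-1)/2$. If moreover $S$ is
orthogonal, then $d\geq q^\ell$.
\end{lemma}

This is a weak form of the bounds tabulated in
\cite[Table~5.3.A]{KL}. The statement about powers of $p$ in the next
lemma is contained in \cite[Theorem~1.1]{MZ}. We include the usual
block-theoretic proof.

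\begin{lemma}\label{steinberg}
Let $S$ be generic and put $P:=|S|_p$. Then $P\in\cd(H)$. No other
multiple of $P$, and no other power of $p$ greater than $1$, lies in
$\cd(H)$.
\end{lemma}

\begin{proof}
Let $X=\Schur(S)$. Its Steinberg character $\St$ has degree $P$ and
is trivial on $Z(X)$. By the theorem of Dagger and Humphreys
(cf.~\cite{Humphreys}), $\St$ is the only irreducible character of
$X$ of $p$-defect zero, and every other irreducible character that is
trivial on $Z(X)$ lies in the principal $p$-block. This gives the
statement about multiples.

Suppose that $\St\neq\psi\in\Irr(X)$ has degree $p^a>1$. By
Lemma~\ref{perfect}(ii), $\psi$ lies in the principal block. Take
$x\neq1$ in the center of a Sylow $p$-subgroup of $X$. Its class $K$
has size prime to $p$. As $X$ is quasisimple and $x\notin Z(X)$, the
element $x$ does not act as a scalar. Hence $\psi(x)=0$ by Burnside's
theorem \cite[Theorem~3.8]{Isaacs}. So the central characters of
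$\psi$ and $1_X$ take the values $0$ and $|K|$ on the class sum of
$K$. These are incongruent modulo $p$, a contradiction.
\end{proof}

The next two inequalities will allow us to apply
Lemma~\ref{perfect}(i).

\begin{lemma}\label{bounds}
We have
\begin{enumerate}
\item[(i)] $m_r^2\leq r(d+1)$ for every prime $r$;
\item[(ii)] $|H|<60^{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $m_r\leq3$, then $m_r\leq r$ and $m_r\leq d+1$. Assume that
$m_r\geq4$. If $S$ is in Table~\ref{six}, then $m_r=4$ and $d\geq8$,
which suffices. If $S$ is generic, then either $S$ is linear or
unitary and $m$ divides $\gcd(\ell+1,q\mp1)$, or $S$ is orthogonal,
$m=4$, $\ell\geq4$ and $q$ is odd. In both cases $m\leq\ell+1$,
$\ell\geq3$ and $q\geq3$. By Lemma~\ref{LS},
\[
m^2\leq(\ell+1)^2<3^\ell\leq q^\ell\leq2d+1<r(d+1).
\]

(ii) In Table~\ref{six} we have $|H|<60^4$ in the first row and
$|H|<60^8$ in the others. For generic $S$ put
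$x=\log_2(q^\ell)\geq\ell$. The function $x(2x+1)2^{-x}$ is less than
$2.7$ for $x\geq0$. So \eqref{order} and Lemma~\ref{LS} give
\[
\log_2|H|<x(2x+1)<2.7\,q^\ell\leq2.7(2d+1)<(d+1)\log_260.\qedhere
\]
\end{proof}

\begin{remark}
Part (i) fails for the Schur covers of the two excluded groups. Both
have $d=6$, while $m_2=16$ for $\PSL_3(4)$ and $m_3=9$ for
$\PSU_4(3)$.
\end{remark}

\section{Normal subgroups}\label{sec-normal}

In this section $\CC G\cong\CC H$. Thus $G$ is perfect, $|G|=m|S|$,
$\cd(G)=\cd(H)$ and $d_1(G)=d$.

\begin{lemma}\label{product}
We have $G/Z(G)=T_1\times\cdots\times T_k$ with $k\geq1$ and each
$T_i$ nonabelian simple. Moreover, $|Z(G)|$ divides $m$.
\end{lemma}

\begin{proof}
Let $r$ be a prime with $R:=O_r(G)\neq1$. By Lemma~\ref{lcm}, applied
to $H$, there is $\psi\in\Irr(G)$ with $\psi(1)_r=|S|_r$. Let
$\theta\in\Irr(R)$ lie under $\psi$. Then $\psi(1)/\theta(1)$ divides
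$|G:R|$ by \cite[Corollary~11.29]{Isaacs}, and comparing $r$-parts
gives $|R|\leq m_r\theta(1)$. Also
$\theta(1)^2\leq|R:Z(R)|\leq|R|/r$. Together with
Lemma~\ref{bounds}(i), these inequalities yield
\[
|R|\leq m_r^2/r\leq d+1.
\]
By Lemma~\ref{perfect}(i), $G$ acts trivially on $R\setminus\{1\}$ by
conjugation. Hence the Fitting subgroup of $G$ is $Z(G)$.

A central extension of a nilpotent group is nilpotent, so
$\bar G:=G/Z(G)$ has trivial Fitting subgroup. Its socle is therefore
a product $E=T_1\times\cdots\times T_k$ of nonabelian simple groups,
and $C_{\bar G}(E)=1$. Since $60^k\leq|G|<60^{d+1}$, we have
$k\leq d$. By Lemma~\ref{perfect}(i) again, $\bar G$ normalizes each
$T_i$. Thus $\bar G/E$ embeds in $\prod_i\Out(T_i)$, which is
solvable by the Schreier conjecture, a consequence of the
classification. As $G$ is perfect, $\bar G=E$.

Finally, every degree of $G$ divides $|\bar G|$. So $|S|$ divides
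$|\bar G|$ by Lemma~\ref{lcm}, and $|Z(G)|$ divides $m$.
\end{proof}

\begin{lemma}\label{lie}
The group $L:=G/Z(G)$ is a simple group of Lie type.
\end{lemma}

\begin{proof}
Write $L=T_1\times\cdots\times T_k$ as in Lemma~\ref{product}. Recall
that $A_5$, $A_6$ and $A_8$ are of Lie type.

\medskip

(i) Assume that $S$ is generic, and let $\chi\in\Irr(G)$ have degree
$P=|S|_p$. Since $|Z(G)|$ divides $m$, it is prime to $p$. By
Lemma~\ref{perfect}(ii), $\chi$ is a character
$\chi_1\times\cdots\times\chi_k$ of $L$. Each $\chi_i(1)$ is a power
of $p$ lying in $\cd(H)$, so by Lemma~\ref{steinberg} we may assume
that $\chi_1(1)=P$. If $k\geq2$, the product of $\chi_1$ with a
nonlinear irreducible character of $T_2$ has degree a proper multiple
of $P$, against the same lemma. So $L$ is simple, and by
\eqref{order},
\[
P=|L|_p\in\cd(L)\qquad\text{and}\qquad |L|<P^3.
\]

The only prime power degrees greater than $1$ of sporadic simple
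groups are $11$ and $16$ for $M_{11}$ and $M_{12}$, and $23$ for
$M_{24}$, $Co_2$ and $Co_3$ (cf.~\cite{Atlas}). In each case the
order of the group exceeds the cube of the degree, so $L$ is not
sporadic.

Suppose that $L=A_n$ with $n=7$ or $n\geq9$. Legendre's formula gives
$P\leq2^{n-2}$, so $n!/2<8^{n-2}$ and $n\leq14$. In this range
$|L|<|L|_p^{\,3}$ holds only for $(n,P)=(9,64)$, $(9,81)$ and
$(10,128)$. In none of these cases is $P$ a degree of $A_n$
(cf.~\cite{Atlas}). Hence $L$ is of Lie type.

\medskip

(ii) Assume that $S$ is in Table~\ref{six}. As $|S|$ divides $|L|$
and $|L|$ divides $|\Schur(S)|$, the largest divisor $c$ of $|L|$
prime to $6$ is, row by row,
\[
5,\quad 5\cdot7,\quad 5\cdot7,\quad 5^2\cdot7,\quad
5\cdot7\cdot11,\quad 5\cdot7\cdot13.
\]
By Burnside's $p^aq^b$-theorem, each $|T_i|$ has a prime divisor
greater than $3$. The simple groups whose order has exactly three
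prime divisors are the $\{2,3,5\}$-groups $A_5$, $A_6$ and
$\PSp_4(3)$, which all have the degree $5$, and the groups
$\PSL_2(7)$, $\PSL_2(8)$, $\PSL_2(17)$, $\PSL_3(3)$ and $\PSU_3(3)$,
which all have $d_1\leq12$ (cf.~\cite{HL,Atlas}).

Suppose that $k\geq2$. This is impossible in the first row. In the
next three rows some $T_i$ has order prime to $7$, so $5\in\cd(G)$,
whereas $d\geq7$. In the last two rows some $|T_i|$ has exactly three
prime divisors, so $d\leq12$, whereas $d\geq21$. Therefore $L$ is
simple.

If $L$ is not of Lie type, the value of $c$ forces $L$ to be $A_7$ or
$A_9$ (with $c=35$), $A_{10}$ or $J_2$ (with $c=175$), or $M_{22}$
(with $c=385$). But $|A_7|<|\PSL_4(2)|$ and
$2|\PSL_4(2)|<|A_9|<|\Sp_6(2)|$, and the last three groups are
smaller than the corresponding $S$. This contradicts
$|S|\leq|L|\leq|\Schur(S)|$.
\end{proof}

\section{Orthogonal groups}\label{sec-orth}

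The next lemma compares the $2$-parts of the degrees of the
orthogonal and half-spin groups. Its first half is the familiar
Clifford algebra argument for spin representations.

\begin{lemma}\label{halfspin}
Let $S=P\Omega^+_{2n}(q)$ with $n\geq6$ even and $q$ odd. The perfect
double covers of $S$ form two isomorphism classes, and these have
non-isomorphic complex group algebras.
\end{lemma}

\begin{proof}
Let $V=\FF_q^{2n}$ have basis $e_1,\dots,e_{2n}$ and quadratic form
$\sum x_i^2$. This form is of plus type because $n$ is even. The
group $X=\Schur(S)=\Spin(V)$ lies in the Clifford algebra of $V$, in
which $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\neq j$. Its center is the
four-group generated by $z=-1$ and $w=e_1\cdots e_{2n}$. Conjugation
by $e_1$ is an automorphism of $X$ that interchanges $w$ and $zw$. So
every perfect double cover of $S$ is isomorphic to
\[
\Omega:=X/\langle z\rangle=\Omega(V)\qquad\text{or}\qquad
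\Delta:=X/\langle w\rangle.
\]
Let $\nu(Y)$ be the number of irreducible characters of a group $Y$
whose degree is not divisible by $2^{n-1}$. It suffices to show that
$\nu(\Delta)=\nu(S)<\nu(\Omega)$.

\medskip

(i) Take an irreducible representation of $\Delta$ that does not
factor through $S$, and lift it to $X$. Then $z$ acts as $-I$. The
elements $e_ie_{2n}\in X$, for $1\leq i\leq2n-2$, act as pairwise
anticommuting matrices with square $-I$. The representation space is
thus a module for the complex Clifford algebra on $2n-2$ generators,
which is the full matrix algebra of degree $2^{n-1}$. So its
dimension is divisible by $2^{n-1}$, and $\nu(\Delta)=\nu(S)$.

\medskip

(ii) Let $\epsilon=\pm1$ with $q\equiv\epsilon\pmod4$, and let
$W=\langle e_1,e_2\rangle$. Both $W$ and $W^\perp$ have type
$\epsilon$, and $\SO(W)$ is cyclic of order $q-\epsilon$. The
subgroup $K=\SO(W)\times\GO(W^\perp)$ of $\GO(V)$ contains $-1_V$.
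Choose a linear character $\lambda$ of $K$ that is faithful on the
first factor and trivial on the second, so that $\lambda(-1_V)=-1$.
Then $-1_V$ acts as $-I$ in the induced representation of $\GO(V)$,
whose degree is
\[
|\GO(V):K|=q^{2n-2}\cdot\frac{q^n-1}{q-\epsilon}\cdot
(q^{n-1}+\epsilon).
\]
Since $\epsilon q\equiv1\pmod4$ and $n$ is even, the middle factor
has $2$-part $n_2$ and the last factor has $2$-part $2$. As
$2n_2\leq2n<2^{n-1}$, the degree is not divisible by $2^{n-1}$. Hence
some irreducible constituent of the restriction to $\Omega$ has
degree not divisible by $2^{n-1}$. This constituent is nontrivial on
$Z(\Omega)=\langle-1_V\rangle$, so $\nu(\Omega)>\nu(S)$.
\end{proof}

\section{Proof of the main result}\label{sec-main}

We need the Artin--Tits theorem in the following form.

\begin{lemma}[\cite{KLST}, Theorem~5.1]\label{artin}
Two non-isomorphic finite simple groups of the same order are either
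$\PSL_4(2)$ and $\PSL_3(4)$, or $\PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$
with $n\geq3$ and $q$ odd.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{quotient}]
By Lemma~\ref{lie}, $G$ is quasisimple and $L=G/Z(G)$ is of Lie type.
Lemma~\ref{lcm}, applied to both $G$ and $H$, gives $|L|=|S|$. Hence
also $|Z(G)|=m$. Suppose that $L\not\cong S$, and apply
Lemma~\ref{artin}.

In the first case $S=\PSL_4(2)$ and $L=\PSL_3(4)$, so $m\leq2$. Since
$7\in\cd(S)\subseteq\cd(G)$, Lemma~\ref{perfect}(ii) gives
$7\in\cd(L)$. But $d_1(\PSL_3(4))=20$.

In the second case one of $G$ and $H$ covers $\PSp_{2n}(q)$. The
group $\Sp_{2n}(q)$ has the Weil degrees $(q^n\pm1)/2$, and the odd
one is a degree of $\PSp_{2n}(q)$ by Lemma~\ref{perfect}(ii). So
$d\leq(q^n+1)/2$. The other group covers $\Omega_{2n+1}(q)$, so
$d\geq q^n$ by Lemma~\ref{LS} and Table~\ref{six}. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
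By Proposition~\ref{quotient}, $G$ and $H$ are perfect central
extensions of $S$ of the same order. Thus
\[
G\cong\Schur(S)/A\qquad\text{and}\qquad H\cong\Schur(S)/B
\]
for subgroups $A$ and $B$ of $\Mult(S)$ with $|A|=|B|$. If $\Mult(S)$
is cyclic, then $A=B$.

Otherwise $S$ is $\PSU_6(2)$, $\Omega_8^+(2)$, or $P\Omega^+_{2n}(q)$
with $n$ even and $q$ odd. In these cases $\Mult(S)$ is the direct
product of a four-group and a group of order $1$ or $3$
(cf.~\cite[\S6.1]{GLS}). So $A=B$ unless $|A|_2=|B|_2=2$, which we
now assume. For $S=\PSU_6(2)$ and for $S=P\Omega_8^+(q)$ with $q=2$
or $q$ odd, an automorphism of $\Schur(S)$ permutes the three central
involutions cyclically (cf.~\cite{Atlas,GLS}). A power of it maps $A$
to $B$, and so $G\cong H$. In the remaining case
$S=P\Omega^+_{2n}(q)$ with $n\geq6$, and $G$ and $H$ are perfect
double covers of $S$ with isomorphic complex group algebras. They are
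isomorphic by Lemma~\ref{halfspin}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNOT} C. Bessenrodt, H.\,N. Nguyen, J.\,B. Olsson and
H.\,P. Tong-Viet, Complex group algebras of the double covers of the
symmetric and alternating groups, \emph{Algebra Number Theory}
\textbf{9} (2015), 601--628.

\bibitem{Brauer} R. Brauer, Representations of finite groups, in
\emph{Lectures on Modern Mathematics, Vol.~I}, Wiley, New York, 1963,
133--175.

\bibitem{Atlas} J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton,
R.\,A. Parker and R.\,A. Wilson, \emph{Atlas of Finite Groups},
Clarendon Press, Oxford, 1985.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The
Classification of the Finite Simple Groups, Number 3}, Amer. Math.
Soc., Providence, 1998.

\bibitem{Humphreys} J.\,E. Humphreys, Defect groups for finite groups
of Lie type, \emph{Math. Z.} \textbf{119} (1971), 149--152.

\bibitem{HM} N.\,N. Hung and A. Moret\'o, The codegree isomorphism
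problem for finite simple groups, arXiv:2301.00446.

\bibitem{HL} B. Huppert and W. Lempken, Simple groups of order
divisible by at most four primes, \emph{Proc. F. Scorina Gomel State
Univ.} \textbf{16} (2000), 64--75.

\bibitem{Isaacs} I.\,M. Isaacs, \emph{Character Theory of Finite
Groups}, Academic Press, New York, 1976.

\bibitem{Isaacs86} I.\,M. Isaacs, Recovering information about a
group from its complex group algebra, \emph{Arch. Math.} \textbf{47}
(1986), 293--295.

\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling and D.\,N. Teague,
Composition factors from the group ring and Artin's theorem on orders
of simple groups, \emph{Proc. London Math. Soc.} (3) \textbf{60}
(1990), 89--122.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure
of the Finite Classical Groups}, Cambridge Univ. Press, Cambridge,
1990.

\bibitem{LS} V. Landazuri and G.\,M. Seitz, On the minimal degrees of
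projective representations of the finite Chevalley groups,
\emph{J. Algebra} \textbf{32} (1974), 418--443.

\bibitem{MZ} G. Malle and A.\,E. Zalesskii, Prime power degree
representations of quasi-simple groups, \emph{Arch. Math.}
\textbf{77} (2001), 461--468.

\bibitem{Michler} G.\,O. Michler, A finite simple group of Lie type
has $p$-blocks with different defects, $p\neq2$, \emph{J. Algebra}
\textbf{104} (1986), 220--230.

\bibitem{Nguyen} H.\,N. Nguyen, Quasisimple classical groups and
their complex group algebras, arXiv:1108.2896 (August 2011);
\emph{Israel J. Math.} \textbf{195} (2013), 973--998.

\bibitem{NTV} H.\,N. Nguyen and H.\,P. Tong-Viet, Characterizing
finite quasisimple groups by their complex group algebras,
\emph{Algebr. Represent. Theory} \textbf{17} (2014), 305--320.

\bibitem{TV1} H.\,P. Tong-Viet, Alternating and sporadic simple
groups are determined by their character degrees, \emph{Algebr.
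Represent. Theory} \textbf{15} (2012), 379--389.

\bibitem{TV2} H.\,P. Tong-Viet, Simple exceptional groups of Lie type
are determined by their character degrees, \emph{Monatsh. Math.}
\textbf{166} (2012), 559--577.

\bibitem{TV3} H.\,P. Tong-Viet, Simple classical groups of Lie type
are determined by their character degrees, \emph{J. Algebra}
\textbf{357} (2012), 61--68.

\bibitem{Willems} W. Willems, Blocks of defect zero in finite simple
groups of Lie type, \emph{J. Algebra} \textbf{113} (1988), 511--522.

\end{thebibliography}

\end{document}
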